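\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
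\newcommand{\OO}{\mathcal{O}}
\newcommand{\tors}{_{\mathrm{tors}}}
\numberwithin{equation}{section}

\title{Abelian varieties over function fields\\ with any prescribed Brauer--Siegel ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --} Let $K$ be a global function field and $\lambda\in[0,1]$. We construct absolutely simple, principally polarized abelian varieties $A/K$, of dimension $o(\log H(A))$, such that
\[ \frac{\log\big(|\Sha(A)|\cdot\Reg(A)\big)}{\log H(A)}\longrightarrow\lambda . \]
Here $H(A)$ is the exponential differential height. The Brauer--Siegel theorem, under Brauer's hypothesis, therefore has no analogue for abelian varieties. For $K=\F_q(t)$ the dimension can be $O(\log\log H(A))$, with trivial Mordell--Weil and Tate--Shafarevich groups. The estimate also fails for abelian varieties with no isotrivial factor, and for elliptic surfaces when the constant field grows polynomially with the geometric genus. The case where both the field and the dimension are fixed remains open.

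\section*{Introduction}
\setcounter{section}{1}

The class number $h_k$ and the regulator $R_k$ of a number field are hard to estimate separately, but their product is governed by the discriminant $\Delta_k$. The degree need not be bounded for this to hold \cite{Brauer}:

\begin{theo}[Brauer--Siegel]\label{theo.brauer}
Along any sequence of Galois extensions $k/\Q$ with $[k:\Q]/\log|\Delta_k|\to0$, one has $\log(h_kR_k)\sim\log\sqrt{|\Delta_k|}$.
\end{theo}

Let $K$ be the function field of a curve over $\F_q$, and let $A/K$ be an abelian variety with finite Tate--Shafarevich group. Write $h(A)$ for its differential height and $H(A)=q^{h(A)}$. When $h(A)>0$, the \emph{Brauer--Siegel ratio} of $A$ is
\[ \BS(A):=\frac{\log\big(|\Sha(A)|\cdot\Reg(A)\big)}{\log H(A)} . \]
Hindry \cite{Hindry} proposed that $\BS(A)\to1$ as $H(A)\to\infty$, for $A$ of given dimension over a given global field. Hindry and Pacheco \cite{HP} then proved, in fixed dimension and assuming that $\Sha$ is finite, that $0\le\liminf\BS\le\limsup\BS=1$. They conjectured that the lower limit is in fact $0$, already among the quadratic twists of one elliptic curve.

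The limit has since been computed in many families, and found to be $1$: see \cite{HP,GriLeg,GriAS,GdW} and Ulmer's work \cite{Ulmer}. Griffon \cite{GriFermat} proved the corresponding estimate for the Fermat surfaces $\mathcal F_d$ over a fixed finite field:
\begin{equation}\label{eq.surf}
\log\big(|\Br(\mathcal F_d)|\cdot\Reg(\mathcal F_d)\big)\sim\log q^{p_g(\mathcal F_d)}\qquad(d\to\infty).
\end{equation}
A pencil of plane sections of $\mathcal F_d$ has a Jacobian of dimension about $d^2/2$ and height about $d^3/6$. So \eqref{eq.surf} belongs to the range $\dim A=o(h(A))$, which corresponds to the hypothesis of Theorem \ref{theo.brauer}. Some hypothesis of this kind is needed, since all powers of $A$ have the same ratio. We know of no earlier sequence in this range, over a fixed field, whose ratio is shown not to tend to $1$. (When $K$ varies, places of small degree can affect the limit; see \cite{KuTs}.)

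\paragraph{} Our main result is that such sequences exist over every $K$, and that every limit between $0$ and $1$ occurs.

\begin{theo}\label{theo.main}
Let $K$ be a global function field and $\lambda\in[0,1]$. There are absolutely simple, principally polarized abelian varieties $A_i/K$ with $A_i(K)=0$ and $\Sha(A_i)$ finite, such that
\[ \frac{\dim A_i}{h(A_i)}\longrightarrow0\qquad\text{and}\qquad\BS(A_i)\longrightarrow\lambda\qquad(i\to\infty). \]
For $\lambda=0$, one can arrange that $\Sha(A_i)=0$ for all $i$.
\end{theo}

The $A_i$ are quadratic twists of constant abelian varieties. Over a rational function field their dimension can be made exponentially smaller than their height.

\begin{theo}\label{theo.rational}
Let $\F_q$ be a finite field of characteristic $p$, let $f$ be a sufficiently large even integer, and put $g_f=\lfloor q^f/2\rfloor$. For every integer $n$ prime to $6p$ with $1\le n\le q^{3f/2}/(2f^2)$, there is an absolutely simple, principally polarized abelian variety $A$ over $K=\F_q(t)$ such that
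\[ \dim A=3f+2,\qquad h(A)=(3f+2)(g_f+1),\qquad A(K)=0,\qquad|\Sha(A)|=n^{2g_f}. \]
In particular, for $K=\F_q(t)$, Theorem \ref{theo.main} holds with $\dim A_i\le3\log_qh(A_i)$.
\end{theo}

This gives the conclusion predicted by Hindry and Pacheco, with ``bounded dimension'' relaxed to ``dimension $O(\log\log H)$''. One can instead keep the dimension equal to $1$ and let the constant field grow. Recall that for curves of genus $g$ over $\F_Q$, the Weil bounds give $\log|\mathrm{Jac}(\F_Q)|\sim\log Q^g$ as $Q\to\infty$, uniformly in the curve. For surfaces this is false.

\begin{theo}\label{theo.surfaces}
Let $s$ be a power of an odd prime $p$, let $Q=s^2$, and let $n$ be prime to $2p$ with $1\le n<4s$. There is an elliptic surface $X\to\PP^1$ over $\F_Q$ with
\[ p_g(X)=\frac{s-1}2,\qquad|\Br(X)|=n^{s-1},\qquad\Reg(X)=3^{s+1}. \]
Hence, as $s\to\infty$, every $\lambda\in[0,1]$ is a limit of the ratios $\log(|\Br(X)|\Reg(X))/\log Q^{p_g(X)}$.
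\end{theo}

The failure of the estimate is not caused by isotriviality.

\begin{theo}\label{theo.noniso}
Let $q$ be a power of a prime $p>7$. For every sufficiently large power $Q$ of $q^4$, there is an abelian variety $A$ over $\F_Q(t)$, of dimension $2(p-1)$ and with no isotrivial factor, such that $\Sha(A)$ is finite and
\[ h(A)\ge Q/(4p),\qquad\BS(A)\le1-p^{-4}. \]
Its Weil restriction $A'$ to the fixed field $\F_q(t)$ has no isotrivial factor, has the same ratio, and satisfies $\dim A'\ll_p\log h(A')$.
\end{theo}

\paragraph{} We do not settle the conjecture of Hindry and Pacheco as they stated it: in each theorem above, either the dimension or the constant field grows. Section \ref{sec.lower} shows that the twists used for Theorem \ref{theo.rational} cannot settle it. For odd $q$, their ratio tends to $1$ as soon as $\dim A\le(\log h(A))^{1/3-\epsilon}$.

\paragraph{} Here is the idea of the proofs. By a theorem of Milne \cite{Milne}, the order of $\Sha$ for a constant abelian variety $B$ over the function field of a curve $Y$ is the square of the resultant of the real Weil polynomials $R_B$ and $R_Y$, when this resultant is nonzero (section \ref{sec.twists}). We fix $Y$ first. We then construct $B$ so that $R_B$ takes a prescribed value $n$ at every root of $R_Y$ (section \ref{sec.interp}). The dimension needed for this depends on the \emph{distinct} roots of $R_Y$ only. For the hyperelliptic curves of section \ref{sec.proofs}, of genus about $q^f/2$, there are at most $f$ distinct roots. For $n=1$, the roots of $R_B$ come extremely close to those of $R_Y$ without meeting them, and this makes the special value exponentially small. In section \ref{sec.noniso}, a product formula for cubic exponential sums produces non-isotrivial Prym varieties whose cohomology has a constant tensor factor. That factor plays the part of $B$.

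The twists of section \ref{sec.proofs} go back to the construction of large ranks by Tate and Shafarevich \cite{TS}. Biswas and Creutz \cite{BC} recently used similar twists to produce large subgroups of $\Sha$. Perturbing Chebyshev polynomials under congruence conditions is the method used by van Bommel, Costa, Li, Poonen and Smith \cite{BCLPS} to prescribe the single value $R_B(q+1)$. Our argument for absolute simplicity follows Howe and Zhu \cite{HZ}.

\paragraph{General notations} Curves are smooth, projective and geometrically connected. The letter $p$ denotes the characteristic. The resultant of two polynomials is written $\Res(\cdot,\cdot)$. Subscripts on $\ll$ and $O$ list the parameters on which the implied constant may depend.

\section{Special values for twists of constant abelian varieties}\label{sec.twists}

Throughout, $K=\F_q(C)$ for a curve $C$ of genus $g$.

\subsection{Heights and the formula of Birch and Swinnerton-Dyer}

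Let $A/K$ be an abelian variety with N\'eron model $\mathcal A\to C$. Its height is $h(A)=-\deg\Lie\mathcal A$. We will use the following standard facts.
\begin{itemize}
\item The height is additive on products and invariant under isogenies of degree prime to $p$.
\item If $K'/K$ is a finite separable extension with constant field $\F_q$, then $h(A_{K'})\le[K':K]\,h(A)$. This follows from the N\'eron mapping property.
\item One has $h(A)\ge0$. This reduces to the semistable case, treated in \cite{MB}.
\end{itemize}
Let $\tau(A)\in\Z_{\ge1}$ be the product of the local Tamagawa numbers. If $L(A,s)$ vanishes to order $\rho$ at $s=1$, let $L^*(A)$ be the value at $s=1$ of $L(A,s)/(1-q^{1-s})^\rho$. The regulator is normalized to be rational, as in \cite[\S2.1]{Ulmer}; it equals $1$ in rank $0$.

\begin{theo}[Kato--Trihan \cite{KT}]\label{theo.bsd}
Assume that $\Sha(A)$ is finite or that $L(A,1)\ne0$. Then $\Sha(A)$ is finite, $A(K)$ has rank $\rho$, and
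\begin{equation}\label{eq.bsd}
L^*(A)=\frac{|\Sha(A)|\cdot\Reg(A)\cdot\tau(A)}{q^{\,h(A)+(g-1)\dim A}\cdot|A(K)\tors|\cdot|A^\vee(K)\tors|}.
\end{equation}
\end{theo}

\subsection{Constant abelian varieties}

Let $B/\F_q$ be an abelian variety of dimension $r$. Its characteristic polynomial of Frobenius has the form $T^rR_B(T+q/T)$, where the \emph{real Weil polynomial} $R_B\in\Z[x]$ is monic of degree $r$ with all roots in $[-2\sqrt q,2\sqrt q]$. For a curve $Y/\F_q$ of genus $g_Y$, we write $R_Y$ for the real Weil polynomial of its Jacobian $J_Y$.

Let $\alpha$ and $\beta$ run over the Frobenius eigenvalues of $B$ and $Y$. With $a=\alpha+q/\alpha$ and $b=\beta+q/\beta$, one has $(1-\beta/\alpha)(1-\alpha\beta/q)=(b-a)\beta/q$. Grouping the eigenvalues in pairs gives
\begin{equation}\label{eq.res}
\prod_{\alpha,\beta}(1-\alpha\beta/q)=\prod_{\alpha,\beta}(1-\beta/\alpha)=q^{-rg_Y}\Res(R_B,R_Y)^2 .
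\end{equation}

\begin{theo}[Milne {\cite[Theorem 3]{Milne}}]\label{theo.milne}
The group $\Sha(B/\F_q(Y))$ is finite. If $\Res(R_B,R_Y)\ne0$, its order is $\Res(R_B,R_Y)^2$.
\end{theo}

When the resultant is nonzero, $\Hom(J_Y,B)=0$, and so $B(\F_q(Y))=B(\F_q)$.

\subsection{Quadratic twists}

Let $\varpi:C'\to C$ be a separable double cover, where $C'$ is a curve of genus $g'$, and let $K'=\F_q(C')$. The twist of $B_K$ by $K'/K$ is the quotient $A$ of the Weil restriction $W$ of $B_{K'}$ by the diagonal copy of $B_K$. If $B$ is absolutely simple or principally polarized, so is $A$. The next statement holds in every characteristic.

\begin{prop}\label{prop.twist}
Assume that $B$ is principally polarized, and that $|B(\F_q)|$ and $\Res(R_B,R_{C'})$ are odd. Then
\[ A(K)=0,\qquad|\Sha(A)|=\Res(R_B,R_{C'}/R_C)^2,\qquad h(A)=r(g'-2g+1). \]
\end{prop}

\begin{proof}
Put $N=\Res(R_B,R_{C'}/R_C)$. The group $A(K')=B(K')=B(\F_q)$ has odd order, and $G=\Gal(K'/K)$ acts on it by $-1$. Hence $A(K)=0$ and $H^1(G,A(K'))=0$. So $\Sha(A)$ injects into $\Sha(B/K')$, which has odd order by Theorem \ref{theo.milne}. There are isogenies in both directions between $W$ and $B_K\times A$ whose composites are multiplication by $2$, and $\Sha(W)=\Sha(B/K')$. All the groups involved have odd order, so $\Sha(B/K')\simeq\Sha(B/K)\times\Sha(A)$. Theorem \ref{theo.milne} now gives $|\Sha(A)|=N^2$.

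The Weil restriction of $B\times C'$ along $\varpi$ is a smooth model of $W$, with Lie algebra $\Lie B\otimes\varpi_*\OO_{C'}$. The map $W\to A$ extends to a map from this model to $\mathcal A$, which kills $B\times C$. We obtain a map of vector bundles
\[ \Lie B\otimes(\varpi_*\OO_{C'}/\OO_C)\longrightarrow\Lie\mathcal A \]
which is generically an isomorphism. The line bundle $\varpi_*\OO_{C'}/\OO_C$ has degree $\chi(\OO_{C'})-2\chi(\OO_C)=-(g'-2g+1)$. Therefore $h(A)\le r(g'-2g+1)$.

Finally, $L(A,s)=L(B_{K'},s)/L(B_K,s)=\prod(1-\alpha\beta q^{-s})$, where $\beta$ runs over the $2(g'-g)$ eigenvalues of $C'$ left after removing those of $C$. By \eqref{eq.res}, $L(A,1)=q^{-r(g'-g)}N^2$. Since $A^\vee\simeq A$, formula \eqref{eq.bsd} reduces to $\tau(A)=q^{h(A)-r(g'-2g+1)}$. As $\tau(A)\ge1$, the opposite inequality follows.
\end{proof}

\section{An interpolation statement}\label{sec.interp}

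Put $x(\theta)=2\sqrt q\cos\theta$ for $\theta\in[0,\pi]$. For $j\ge1$, let $D_j\in\Z[x]$ be the monic polynomial of degree $j$ with $D_j(T+q/T)=T^j+(q/T)^j$. Thus $D_j(x(\theta))=2q^{j/2}\cos j\theta$. We set $D_0=1$.

\begin{defi}\label{defi.adm}
Let $S\in\Z[x]$ be monic of even degree $e$ and divisible by $x^2-4q$, with distinct roots $x(\theta_1),\dots,x(\theta_e)$, where $\theta_i\in[0,\pi]$. An even integer $k\ge\max(2,2e-4)$ is \emph{admissible} for $S$ if
\begin{enumerate}
\item[(i)] $|\cos k\theta_i|\ge1/2$ for all $i$, and
\item[(ii)] any two of the $\theta_i$ are separated by a zero of $\cos k\theta$.
\end{enumerate}
We then put
\[ \Theta_k=\Big\{\big(j+\tfrac12\pm\tfrac18\big)\frac\pi k\ :\ 0\le j<k\Big\},\qquad\mu(S,k)=\min_{\theta\in\Theta_k}|S(x(\theta))| . \]
\end{defi}

\begin{theo}\label{theo.interp}
For every odd prime $\ell$ there is a constant $k_0(\ell)$ with the following property. Let $k\ge k_0(\ell)$ be admissible for $S$, and assume that $\ell\nmid S(a)$ for some $a\in\Z$. Let $n$ be an integer prime to $2\ell p$ with
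\[ 1\le n\le\tfrac12\,\mu(S,k)\,q^{k/2}. \]
Then there is an absolutely simple, principally polarized abelian variety $B/\F_q$, of dimension $r=e+k$, such that $|B(\F_q)|$ is odd and $R_B\equiv n\bmod S$.
\end{theo}

We will find $R_B$ in the form $S\cdot(D_k+V)+n$. The polynomial $V$ is small enough to leave the roots real, and is chosen to control the factorization modulo $2$ and modulo $\ell$.

\subsection{Irreducible polynomials in progressions}

The following form of Dirichlet's theorem is classical (see \cite{Hayes}). We include the short deduction from Weil's theorem.

\begin{lemm}\label{lemm.hayes}
Let $l$ be a prime. Let $M,W\in\F_l[x]$ be monic of degrees $e\ge1$ and $m$, let $c\in\F_l[x]$ be prime to $M$, and let $\nu\ge1$. If $l^{m/2}>(e+\nu+3)\,l^{e+\nu}$, there is a monic irreducible $\Pi\in\F_l[x]$ with $\Pi\equiv c\bmod M$ and $\deg(\Pi-W)\le m-\nu$.
\end{lemm}

\begin{proof}
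Send a monic polynomial $F$ prime to $M$ to the pair $(F\bmod M,\ u^{\deg F}F(1/u)\bmod u^\nu)$. This is a multiplicative map to a group $\Gamma$ of order at most $l^{e+\nu-1}$, and the two conditions on $\Pi$ prescribe its image. The $L$-function of a nontrivial character of $\Gamma$ is a polynomial of degree less than $e+\nu$. By Weil's theorem, its inverse roots have modulus at most $\sqrt l$. So the sum of the von Mangoldt function over the polynomials of degree $m$ in a given class is at least $(l^m-e)/|\Gamma|-(e+\nu)l^{m/2}$. Proper prime powers contribute at most $2l^{m/2}$, and the hypothesis makes the difference positive.
\end{proof}

\subsection{Proof of Theorem \ref{theo.interp}}

Let $\nu$ be the least integer with $2^{\nu/2}\ge56\ell$. For $m\in\{r-1,r\}$, we have $m/2-e\ge k/4-3/2$, because $e\le k/2+2$. So we can choose $k_0(\ell)>\nu$ such that Lemma \ref{lemm.hayes} applies to these values of $m$, for $l=2$ and for $l=\ell$.

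\paragraph{Step 1: congruences.} Apply the lemma over $\F_2$ with $M=S$, $c=n$ and $W=SD_k$. It gives $V_2\in\F_2[x]$, of degree at most $k-\nu$, such that $S(D_k+V_2)+n$ is irreducible.

Over $\F_\ell$, the polynomial $x-a$ is invertible modulo $S$. Apply the lemma with $M=S$, with $c=n(x-a)^{-1}$, and with $W$ the Euclidean quotient of $SD_k$ by $x-a$. The resulting $\Pi$ has degree $r-1$, and $(x-a)\Pi=S(D_k+V_\ell)+n$ for some $V_\ell\in\F_\ell[x]$ of degree at most $k-\nu$.

The $D_j$ form a basis of $\Z[x]$. So there is $V=\sum_{j=0}^{k-\nu}v_jD_j$, with $0\le v_j<2\ell$, which reduces to $V_2$ and to $V_\ell$. Put
\[ R:=S\cdot(D_k+V)+n . \]
At most one polynomial of the form $D_r+\text{constant}$ takes the value $n$ at $2\sqrt q$. After replacing $v_0$ by $v_0+2\ell$ if necessary, we may therefore assume that
\begin{equation}\label{eq.notconst}
R-D_r\text{ is not constant.}
\end{equation}
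In either case, for all $\theta$,
\begin{equation}\label{eq.V}
|V(x(\theta))|\le4\ell\sum_{j=0}^{k-\nu}q^{j/2}\le14\ell\,q^{(k-\nu)/2}\le\tfrac14q^{k/2}.
\end{equation}

\paragraph{Step 2: location of the roots.} For $\theta\in\Theta_k$, we have $|D_k(x(\theta))|=2\sin(\pi/8)\,q^{k/2}>\frac34q^{k/2}$. By \eqref{eq.V} and the bound on $n$, the polynomials $R$ and $SD_k$ have the same sign at $x(\theta)$.

Each zero of $\cos k\theta$ lies in an interval between two consecutive points of $\Theta_k$ on which $|\cos k\theta|<1/2$. By (i), these $k$ intervals contain no $\theta_i$. By (ii), each of the remaining gaps contains at most one $\theta_i$, and the two end gaps contain only $0$ and $\pi$. So $SD_k$, and hence $R$, changes sign $r-2$ times along the points $x(\theta)$, $\theta\in\Theta_k$.

The polynomial $SD_k$ is monic of even degree and has exactly one root beyond each of the two extreme points. It is therefore negative at both of them. On the other hand, $R(\pm2\sqrt q)=n>0$. This gives two more sign changes. Thus $R$ has $r$ roots in the open interval $(-2\sqrt q,2\sqrt q)$.

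\paragraph{Step 3: the abelian variety.} The polynomial $R$ is irreducible, since it is so modulo $2$. By Step 2, $P(T)=T^rR(T+q/T)$ is the minimal polynomial of a Weil number $\alpha$, and $E=\Q(\alpha)$ is a CM field of degree $2r$. Let $F=\Q(\alpha+\bar\alpha)$ be its maximal real subfield.

Let $c$ be the middle coefficient of $P$. The numbers $\binom{2j}j$ are even for $j\ge1$, so $c\equiv R(0)\bmod2q$. Moreover $R(0)\equiv n\bmod4q$, because $x^2-4q$ divides $R-n$. Hence
\begin{equation}\label{eq.middle}
c\equiv n\bmod2q .
\end{equation}
In particular $p\nmid c$. By Honda--Tate theory \cite[Theorem 3.3]{Howe}, $P$ is the characteristic polynomial of a simple ordinary abelian variety $B$. The number $|B(\F_q)|=R(q+1)$ is odd, as $R$ has no root modulo $2$.

We now use Howe's criterion (\cite[\S11]{Howe}; see also \cite[Theorem 3.1]{HoweSurvey}). If a simple ordinary isogeny class contains no principally polarized variety, then $N_{E/\Q}(\alpha-\bar\alpha)=\sigma^2$ for some integer $\sigma>0$, and $c\not\equiv\sigma$ modulo $q$ (modulo $4$, when $q=2$). In our case $r$ is even, so
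\[ N_{E/\Q}(\alpha-\bar\alpha)=R(2\sqrt q)\,R(-2\sqrt q)=n^2 . \]
By \eqref{eq.middle}, we may take $B$ principally polarized.

\paragraph{Step 4: absolute simplicity.} It is enough to prove that $\Q(\alpha^m)=E$ for all $m\ge1$. By Step 1, the Galois group of $R$ is transitive and contains an $(r-1)$-cycle, so it is doubly transitive. Hence $F$ has no subfields other than $\Q$ and $F$, and $F/\Q$ is not Galois.

The field $E_0=\Q(\alpha^m)$ is stable under complex conjugation. It is not real, since $B$ is ordinary. If $E_0\ne E$, then $E_0\cap F=\Q$, so $E_0$ is imaginary quadratic and $[E:E_0]=r$. The conjugates of $\alpha$ over $E_0$ are multiples of $\alpha$ by roots of unity. Thus $N_{E/E_0}(\alpha)=\zeta\alpha^r$ for a root of unity $\zeta\in E$. The field $E_0(\zeta)$ is abelian over $\Q$, so its real subfield is not $F$ and must be $\Q$. Hence $\zeta\in E_0$, and then $\alpha^r\in E_0$. It follows that $D_r(\alpha+\bar\alpha)=\alpha^r+\bar\alpha^r$ is rational. So $R-D_r$ is constant, which contradicts \eqref{eq.notconst}. \qed

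\section{Prescribing the Brauer--Siegel ratio}\label{sec.proofs}

\subsection{Proof of Theorem \ref{theo.main}}

Fix a separable double cover $C'\to C$ with $g'\ge2g$. Let $S$ be the product of the distinct monic irreducible factors of $(x^2-4q)R_{C'}$. If its degree is odd, multiply it by the minimal polynomial of $2\cos(2\pi/l)$ for a large prime $l\equiv3\bmod4$. Then $S$ is as in Definition \ref{defi.adm}. Since $S(q+1)\ne0$, we can fix an odd prime $\ell\nmid S(q+1)$.

By the pigeonhole principle, there are infinitely many even $k$ such that every $k\theta_i$ lies within $\pi/3$ of $2\pi\Z$. All large $k$ of this kind are admissible. For $\theta\in\Theta_k$, condition (i) gives $|\theta-\theta_i|\ge\pi/(24k)$. Therefore
\[ |x(\theta)-x(\theta_i)|\ge4\sqrt q\,\sin^2\frac{|\theta-\theta_i|}2\ge(24k)^{-2},\qquad\text{and so}\qquad\mu(S,k)\ge(24k)^{-2e}. \]
As $k\to\infty$ through admissible values, we can thus choose integers $n\equiv1\bmod2\ell p$, allowed by Theorem \ref{theo.interp}, with $\log n/\log q^{r/2}\to\lambda$. For $\lambda=0$, we take $n=1$.

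Let $B$ be given by Theorem \ref{theo.interp}, and let $A$ be its twist by $K'/K$. The polynomial $R_B$ takes the odd value $n$ at every root of $R_{C'}$. By Proposition \ref{prop.twist},
\[ A(K)=0,\qquad|\Sha(A)|=n^{2(g'-g)},\qquad\frac{\dim A}{h(A)}=\frac1{g'-2g+1}. \]
Consequently $\BS(A)\to\lambda(g'-g)/(g'-2g+1)$ as $k\to\infty$. The curve $C$ has separable double covers of arbitrarily large genus. We conclude by letting $g'\to\infty$, taking $k$ large enough for each cover. \qed

\subsection{Proof of Theorem \ref{theo.rational}}

Let $s=q^f$, and consider the double cover of $\PP^1$ given by
\[ Y_f:\quad y^2=t^s+t\quad(q\text{ odd}),\qquad\qquad Y_f:\quad y^2+y=t^{s+1}\quad(q\text{ even}). \]
It has genus $g_f=\lfloor s/2\rfloor$. The following fact is well known.

\begin{lemm}\label{lemm.maximal}
For any $f\ge1$, every Frobenius eigenvalue $\beta$ of $Y_f/\F_q$ satisfies $\beta^{2f}=-q^f$. In particular, every root of $R_{Y_f}$ is a root of $D_f$.
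\end{lemm}

\begin{proof}
For $t\in\F_{s^2}$, both $t^s+t$ and $t^{s+1}$ lie in $\F_s$. Elements of $\F_s$ are squares in $\F_{s^2}$, and for even $q$ their trace from $\F_{s^2}$ to $\F_2$ is zero. So $Y_f$ has $2s^2-s+1$ points over $\F_{s^2}$ if $q$ is odd, and $2s^2+1$ points if $q$ is even. In both cases this number is $s^2+1+2g_fs$. Since $|\beta^{2f}|=s$, every $\beta^{2f}$ equals $-s$.
\end{proof}

Let $f$ be even. Take $S=(x^2-4q)D_f$ and $k=2f$, so that $e=f+2$ and $r=3f+2$. The angles $\theta_i$ are $0$, $\pi$ and the odd multiples of $\pi/(2f)$ between them. Hence $k$ is admissible. We may use $\ell=3$. Indeed, $S(0)=\pm8q^{1+f/2}$ is prime to $3$ if $p\ne3$, and $S(1)\equiv1\bmod3$ if $p=3$.

For $\theta\in\Theta_k$, we have $\cos^2f\theta\ge(1-\sin(\pi/8))/2>1/4$ and $\sin\theta\ge3/(8f)$. Thus
\[ \mu(S,k)\ge q^{f/2}\cdot\frac{9q}{16f^2}\ge\frac{q^{f/2}}{f^2}. \]
So Theorem \ref{theo.interp} applies to every $n$ in the statement, once $2f\ge k_0(3)$. By Lemma \ref{lemm.maximal}, the variety $B$ that it provides has $\Res(R_B,R_{Y_f})=\pm n^{g_f}$. Proposition \ref{prop.twist} gives the stated invariants for the twist $A$ of $B$ by $Y_f$. In particular,
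\[ \BS(A)=\frac{g_f}{g_f+1}\cdot\frac{2\log n}{(3f+2)\log q}, \]
which tends to any given $\lambda\in[0,1]$ for a suitable choice of $n=n(f)$. For large $f$ we also have $h(A)\ge q^{f+1}$, and so $\dim A\le3\log_qh(A)$. \qed

\subsection{Proof of Theorem \ref{theo.surfaces}}

The integer $n-2s$ is prime to $p$ and has absolute value less than $2\sqrt Q$. It is therefore the trace of Frobenius of an elliptic curve $B/\F_Q$, and $|B(\F_Q)|=Q+1+2s-n$ is odd. By Lemma \ref{lemm.maximal}, the curve $y^2=t^s+t$ has real Weil polynomial $(x+2s)^{(s-1)/2}$ over $\F_Q$. By Proposition \ref{prop.twist}, the corresponding twist $A$ of $B$ has no nonzero rational point, and
\[ |\Sha(A)|=n^{s-1},\qquad h(A)=(s+1)/2 . \]
Let $X$ be the minimal regular model of $A$. Then $p_g(X)=h(A)-1$, and $\Br(X)\simeq\Sha(A)$ by \cite[\S4]{Groth}.

The surface $X$ has $s+1$ singular fibres, all of type $I_0^*$ and above rational points. Since $B(\F_Q)$ has odd order, Frobenius permutes cyclically the three reduced components of each such fibre which miss the zero section. As $A$ has no nonzero rational point, $\NS(X)$ is generated by the zero section and the $\F_Q$-irreducible components of fibres. It is the orthogonal sum of a unimodular lattice of rank $2$ and $s+1$ lattices with Gram matrix $\left(\begin{smallmatrix}-2&3\\3&-6\end{smallmatrix}\right)$. So its Gram determinant has absolute value $\Reg(X)=3^{s+1}$. The ratio in the statement equals $(\log n+O(1))/\log s$, and the last assertion follows. \qed

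\section{Abelian varieties with no isotrivial factor}\label{sec.noniso}

This section proves Theorem \ref{theo.noniso}. Let $p>7$, and let $Q$ be a large power of $q^4$. We fix a prime $\ell\ne p$ and identify $\overline\Q_\ell$ with $\C$. The letter $\psi$ denotes a nontrivial additive character of $\F_p$, extended to every finite field of characteristic $p$ by the trace. We write $\chi$ for the quadratic character. Since $Q$ is a power of $p^4$, the Hasse--Davenport relation gives $\sum_{v\in\F_{Q^j}}\psi(v^2)=-Q^{j/2}$.

\subsection{Cubic exponential sums}

For $t\in\F_{Q^j}$, put
\[ \Ai_{\psi,j}(t)=-\sum_{y\in\F_{Q^j}}\psi(y^3+ty). \]
This is the trace function of the Airy sheaf $\mathcal K_\psi$ on $\Af^1_{\F_Q}$. That sheaf is lisse of rank $2$ and pure of weight $1$, with determinant $\overline\Q_\ell(-1)$. Both its slopes at infinity equal $3/2$, and its geometric monodromy group is $\mathrm{SL}_2$ (see \cite{Katz}, in particular Theorem 19). For $a\in\F_Q$ we can therefore write
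\[ \Ai_{\psi,j}(a)=Q^{j/2}\big(\gamma_\psi^j+\gamma_\psi^{-j}\big),\qquad\gamma_\psi=e^{i\theta_\psi(a)},\quad\theta_\psi(a)\in[0,\pi]. \]
Fix one character $\psi_1$, and put $\eta=Q^{-1/7}$.

\begin{lemm}\label{lemm.angle}
For large $Q$, there is $a\in\F_Q$ with $\theta_{\psi_1}(a)-2\pi/p\in[\eta,2\eta]$. For such an $a$, no $\gamma_\psi$ is a $p$-th root of unity.
\end{lemm}

\begin{proof}
Put $U_m(\theta)=\sin((m+1)\theta)/\sin\theta$. For $m\ge1$, the sheaf $\Sym^m\mathcal K_{\psi_1}$ is geometrically irreducible and nontrivial, with slopes at most $3/2$. Its $H^1_c$ thus has dimension at most $(m+1)/2$. By \cite{Deligne},
\[ \Big|\sum_{a\in\F_Q}U_m(\theta_{\psi_1}(a))\Big|\le\tfrac12(m+1)\sqrt Q . \]
Let $\phi$ be a translate of a fixed smooth nonnegative bump function, rescaled to have support $[2\pi/p+\eta,2\pi/p+2\eta]$. Expand it as $\phi=\sum_{m\ge0}c_mU_m$. Then $c_0\gg_p\eta$, and three integrations by parts give $|c_m|\ll\eta^{-2}(m+1)^{-3}$. Hence $\sum_a\phi(\theta_{\psi_1}(a))=c_0Q+O(\eta^{-2}\sqrt Q)$, which is positive for large $Q$.

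For such an $a$ we have $2\pi/p<\theta_{\psi_1}(a)<4\pi/p$, so $\gamma_{\psi_1}^p\ne1$. The numbers $\gamma_\psi+\gamma_\psi^{-1}=\Ai_{\psi,1}(a)/\sqrt Q$ are Galois conjugates of one another, and the second assertion follows.
\end{proof}

We fix such an $a$ from now on.

\subsection{A Prym variety}

Put $\varphi_t(u)=2u^3+(a+t)u-(a-t)^2/(24u)$. Over $\F_Q(t)$, consider the curves
\[ Z_0:\ z^p-z=\varphi_t(u),\qquad\qquad Z:\ z^p-z=\varphi_t(u),\quad w^2=6u . \]
They are Artin--Schreier covers of the $u$-line and of the $w$-line, each with two branch points. The pole orders are $(1,3)$ and $(2,6)$, so the genera are $2(p-1)$ and $4(p-1)$. By the Deuring--Shafarevich formula, both curves have $p$-rank $p-1$. The Prym variety $P$ of $Z\to Z_0$ therefore has dimension $2(p-1)$ and $p$-rank $0$.

For $\gamma\in\C^\times$, let $\mathcal K_\psi(\gamma)$ be the twist of $\mathcal K_\psi$ in which Frobenius over $\F_{Q^j}$ is multiplied by $\gamma^j$.

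\begin{lemm}\label{lemm.prym}
As a Galois representation, $H^1(P)\simeq\bigoplus_\psi\big(\mathcal K_\psi(\gamma_\psi)\oplus\mathcal K_\psi(\gamma_\psi^{-1})\big)$.
\end{lemm}

\begin{proof}
We use the finite field version of the classical formula for a product of two Airy functions. Let $t\in\F_{Q^j}$ with $t\ne a$. The substitution $(x,y)=(u+v,u-v)$ gives
\[ x^3+ax+y^3+ty=2u^3+(a+t)u+6uv^2+(a-t)v . \]
The sum of $\psi$ over $v$ vanishes for $u=0$, and is a Gauss sum otherwise. Hence
\[ \Ai_{\psi,j}(a)\,\Ai_{\psi,j}(t)=-Q^{j/2}\sum_{u\ne0}\chi(6u)\,\psi(\varphi_t(u)). \]
Each of the two curves has one point above $u=0$ and one above $u=\infty$. So the trace of Frobenius at $t$ on $H^1(P)$ is
\[ |Z_{0,t}(\F_{Q^j})|-|Z_t(\F_{Q^j})|=-\sum_\psi\sum_{u\ne0}\chi(6u)\psi(\varphi_t(u))=\sum_\psi\big(\gamma_\psi^j+\gamma_\psi^{-j}\big)\Ai_{\psi,j}(t). \]
The representation $H^1(P)$ is semisimple by Zarhin's theorem \cite{Zarhin}, and Chebotarev's theorem concludes the proof.
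\end{proof}

As each $\mathcal K_\psi$ has geometric monodromy $\mathrm{SL}_2$, the variety $P$ has no isotrivial factor. It has good reduction on $\Af^1$, by the criterion of N\'eron--Ogg--Shafarevich.

\begin{lemm}\label{lemm.height}
One has $h(P)\le p^3/4$.
\end{lemm}

\begin{proof}
Let $\varrho:X\to\PP^1$ be the minimal regular model of $Z$. The point of $Z$ above $w=\infty$ is rational. So the N\'eron model of $J_Z$ has Lie algebra $R^1\varrho_*\OO_X$ (see \cite[\S9.5, Theorem 4]{BLR}), and
\[ h(J_Z)=\chi(\OO_X)+g_Z-1\le p_g(X)+4(p-1). \]
The surface $X$ is birational to the surface
\[ w^2(z^p-z)=\frac{w^8}{108}+\frac{(a+t)w^4}6-\frac{(a-t)^2}4 , \]
of degree $p+2$. Hence $p_g(X)\le\binom{p+1}3$. There is an isogeny $P\times J_{Z_0}\to J_Z$ of $2$-power degree, so $h(P)\le h(J_Z)\le\binom{p+1}3+4(p-1)$. This is at most $p^3/4$ for $p\ge11$.
\end{proof}

\subsection{Proof of Theorem \ref{theo.noniso}}

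Let $A$ be the pull-back of $P$ under $t\mapsto t^Q-t$. It has no isotrivial factor, and $h(A)\le Qp^3/4$ by Lemma \ref{lemm.height}.

The cover $t\mapsto t^Q-t$ has upper ramification break $1$ at infinity, whereas the slopes of $\mathcal K_\psi$ equal $3/2$. So the pull-back of $\mathcal K_\psi$ has no inertia invariants there, and the Euler factor of $A$ at infinity is $1$. By orthogonality of characters,
\[ \sum_{t\in\F_{Q^j}}\Ai_{\psi,j}(t^Q-t)=-Q^j\sum_{y\in\F_Q}\psi(y^3)^j , \]
where $\psi$ is viewed on the right as a character of $\F_Q$. Lemma \ref{lemm.prym} now gives
\[ L(A,s)=\prod_\psi\prod_{y\in\F_Q}\big(1-\gamma_\psi\psi(y^3)Q^{1-s}\big)\big(1-\gamma_\psi^{-1}\psi(y^3)Q^{1-s}\big). \]
Replacing $y$ by $-y$ in the second factor, we find that
\[ L(A,1)=\prod_\psi\prod_{y\in\F_Q}\big|1-\gamma_\psi\psi(y^3)\big|^2 . \]
This is nonzero by Lemma \ref{lemm.angle}. By Theorem \ref{theo.bsd}, $\Sha(A)$ is finite and $A$ has rank $0$.

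By the Weil bound, at least $Q/p-2\sqrt Q$ elements $y\in\F_Q$ satisfy $\psi_1(y^3)=e^{-2i\pi/p}$. Each of them contributes a factor at most $(2\eta)^2$, and every other factor is at most $4$. Hence
\[ \log L(A,1)\le-\frac2{7p}\,Q\log Q+O_p(Q). \]
The varieties $A$ and $A^\vee$ have $p$-rank $0$ and good reduction at $t=0$. Their torsion subgroups therefore inject into the reductions, and have order at most $(1+\sqrt Q)^{4(p-1)}$. Since $\tau(A)\ge1$, formula \eqref{eq.bsd} yields, for large $Q$,
\[ 0\le\log|\Sha(A)|\le\Big(h(A)-\frac Q{4p}\Big)\log Q . \]
Thus $h(A)\ge Q/(4p)$, and $\BS(A)\le1-Q/(4p\,h(A))\le1-p^{-4}$.

Finally, write $Q=q^m$. Weil restriction along the \'etale map $\PP^1_{\F_Q}\to\PP^1_{\F_q}$ commutes with the formation of N\'eron models. So $A'$ has dimension $2(p-1)m$ and height $m\,h(A)$, and $H(A')=H(A)$. It has the same Mordell--Weil and Tate--Shafarevich groups as $A$. Geometrically, it is a product of conjugates of $A$. This proves the last assertion. \qed

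\section{Lower bounds in small dimension}\label{sec.lower}

We end by showing that the growth of the dimension in Theorem \ref{theo.rational} cannot be avoided for twists by the curves $Y_f$.

\begin{prop}\label{prop.small}
Let $q$ be odd and $f\ge2$. Let $B/\F_q$ be any abelian variety of dimension $r\ge1$, and let $A/\F_q(t)$ be its twist by $Y_f$. Then $\Sha(A)$ is finite, and
\[ \BS(A)=1+O_q\Big(\frac{r^3(\log f)^2}f\Big). \]
\end{prop}

\begin{proof}
The map $\Sha(A)\to\Sha(B/\F_q(Y_f))$ has finite kernel, so $\Sha(A)$ is finite by Theorem \ref{theo.milne}. Since $p$ is odd, the isogeny $B_K\times A\to W$ of section \ref{sec.twists} preserves heights, and $h(A)=r(g_f+1)$. The torsion subgroups of $A$ and $A^\vee$ have order at most $4^r$. There are $O_q(g_f/f)$ places of bad reduction, each with Tamagawa number at most $4^r$. By \eqref{eq.bsd}, it is enough to prove that
\[ \big|\log|L^*(A)|\big|\ll_qr\,g_f\Lambda/f,\qquad\text{where }\Lambda=r^3(\log f)^2 . \]

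Let $\beta$ run over the $2f$ roots of $T^{2f}+q^f$, and let $m_\beta$ be the multiplicity of $\beta$ as an eigenvalue of $Y_f$. By Lemma \ref{lemm.maximal},
\[ L^*(A)=\prod_\alpha\prod_{\beta\ne\alpha}(1-\beta/\alpha)^{m_\beta}, \]
where $\alpha$ runs over the $2r$ eigenvalues of $B$. Since $Y_f$ is a double cover of $\PP^1$, we have $|\sum_\beta m_\beta\beta^j|\le q^j+1$ for $j\ge1$. Fourier inversion on $\Z/2f\Z$, with the exponents $-f<j\le f$, gives $m_\beta=g_f/f+O(q^{f/2})$.

Fix $\alpha$, and put $\xi=\alpha/\sqrt q$ and $u=-\xi^{-2f}$. Then $(\beta/\alpha)^{2f}=u$ for all $\beta$. The number $\xi$ has modulus $1$, degree at most $4r$ and logarithmic height at most $\log q$. We use the following consequence of \cite[Th\'eor\`eme 3]{LMN}. If $\xi$ has modulus $1$, degree $D$ and height $h(\xi)$, and is not a root of unity, then for positive integers $b_1,b_2\le b$ with $b\ge3$,
\[ -\log|b_1i\pi-b_2\log\xi|\ll D^3(1+h(\xi))(\log b)^2 . \]
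It shows that $\big|\log|1-u|\big|\ll_q\Lambda$ whenever $u\ne1$. The same bound holds if $\xi$ is a root of unity, since its order is then $O(r^2)$.

Now $\prod_{\beta\ne\alpha}|1-\beta/\alpha|$ equals $|1-u|$ if $u\ne1$, and equals $2f$ if $u=1$. Each factor is at most $2$. It is at least $|1-u|/(2f)$ in the first case, and at least $1/f$ in the second. So the product and each of its factors have logarithm $O_q(\Lambda)$. Hence
\[ \Big|\sum_{\beta\ne\alpha}m_\beta\log|1-\beta/\alpha|\Big|\ll_q\frac{g_f}f\Lambda+fq^{f/2}\Lambda\ll_q\frac{g_f\Lambda}f . \]
Summing over $\alpha$ completes the proof.
\end{proof}

\subsection{Conclusion}

Fix an odd $q$ and $\epsilon>0$, and consider the twists of constant abelian varieties by the curves $Y_f$, as $f\to\infty$. By Proposition \ref{prop.small}, the ratio $\BS(A)$ tends to $1$ whenever $\dim A\le(\log h(A))^{1/3-\epsilon}$. By Theorem \ref{theo.rational}, it can tend to any element of $[0,1]$ once $\dim A\le3\log_qh(A)$ is allowed. In these families, the Brauer--Siegel estimate thus breaks down when the dimension reaches a power of $\log\log H(A)$, with an exponent between $1/3$ and $1$.

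\begin{thebibliography}{99}\small

\bibitem{BC} M. Biswas and B. Creutz, \emph{Arbitrary finite subgroups of Tate--Shafarevich groups over function fields}, arXiv:2612.19829.

\bibitem{BCLPS} R. van Bommel, E. Costa, W. Li, B. Poonen and A. Smith, \emph{Abelian varieties of prescribed order over finite fields}, arXiv:2106.13651.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Brauer} R. Brauer, \emph{On the zeta-functions of algebraic number fields}, I and II, Amer. J. Math. 69 (1947) and 72 (1950).

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem{GriFermat} R. Griffon, \emph{A Brauer--Siegel theorem for Fermat surfaces over finite fields}, J. London Math. Soc. 97 (2018).

\bibitem{GriLeg} R. Griffon, \emph{Analogue of the Brauer--Siegel theorem for Legendre elliptic curves}, arXiv:1706.07728.

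\bibitem{GriAS} R. Griffon, \emph{Bounds on special values of $L$-functions of elliptic curves in an Artin--Schreier family}, arXiv:1801.08492.

\bibitem{GdW} R. Griffon and G. de Wit, \emph{Elliptic curves with large Tate--Shafarevich groups over $\F_q(t)$}, arXiv:1907.13038.

\bibitem{Groth} A. Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem{Hayes} D. R. Hayes, \emph{The distribution of irreducibles in $GF[q,x]$}, Trans. Amer. Math. Soc. 117 (1965).

\bibitem{Hindry} M. Hindry, \emph{Why is it difficult to compute the Mordell--Weil group?}, in Diophantine geometry, CRM Series 4, Ed. Norm., Pisa, 2007.

\bibitem{HP} M. Hindry and A. Pacheco, \emph{An analogue of the Brauer--Siegel theorem for abelian varieties in positive characteristic}, Moscow Math. J. 16 (2016).

\bibitem{Howe} E. W. Howe, \emph{Principally polarized ordinary abelian varieties over finite fields}, Trans. Amer. Math. Soc. 347 (1995).

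\bibitem{HoweSurvey} E. W. Howe, \emph{Deducing information about curves over finite fields from their Weil polynomials}, arXiv:2110.04221.

\bibitem{HZ} E. W. Howe and H. J. Zhu, \emph{On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field}, J. Number Theory 92 (2002).

\bibitem{KT} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003).

\bibitem{Katz} N. M. Katz, \emph{On the monodromy groups attached to certain families of exponential sums}, Duke Math. J. 54 (1987).

\bibitem{KuTs} B. \`E. Kunyavskii and M. A. Tsfasman, \emph{Brauer--Siegel theorem for elliptic surfaces}, Int. Math. Res. Not. (2008); erratum, ibid. (2010).

\bibitem{LMN} M. Laurent, M. Mignotte and Yu. Nesterenko, \emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number Theory 55 (1995).

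\bibitem{Milne} J. S. Milne, \emph{The Tate--\v Safarevi\v c group of a constant abelian variety}, Invent. Math. 6 (1968).

\bibitem{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem{TS} J. Tate and I. R. Shafarevich, \emph{The rank of elliptic curves}, Dokl. Akad. Nauk SSSR 175 (1967).

\bibitem{Ulmer} D. Ulmer, \emph{On the Brauer--Siegel ratio for abelian varieties over function fields}, Algebra Number Theory 13 (2019), 1069--1120.

\bibitem{Zarhin} Yu. G. Zarhin, \emph{Endomorphisms of abelian varieties over fields of finite characteristic}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975).

\end{thebibliography}

\end{document}
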